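\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Specializations at arbitrary primes]{Decomposition groups of specializations at arbitrary primes}
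\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Galois theory, specializations, decomposition groups, wild ramification, Grunwald problems}

\begin{abstract}
Let $E/k(T)$ be a regular Galois extension with group $G$, and let $t_1$ be a branch point with inertia group $I$. K\"onig, Legrand and Neftin determined the decomposition group at a prime $\fp$ of the specialization at a point $t_0$ close to $t_1$, for $\fp$ outside a finite set and under a coprimality assumption. We remove both restrictions. At every prime we determine the completion of the specialization, with its Galois action, on a disc around $t_1$ which cannot be enlarged. The loss in radius caused by wild ramification is at most $18\,v_\fp(p)$ times the $p$-part $p^n$ of the index $[G:I]$, whatever the orders of $G$ and $I$. This is optimal up to the constant. When $p\nmid|I|$ we obtain the exact bound, which is $(p+\dots+p^n)\,v_\fp(p)$.
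\end{abstract}

\maketitle

\section{Introduction}

\subsection{Grunwald problems and exceptional primes}
Let $k$ be a number field and $E/k(T)$ a \emph{$k$-regular $G$-extension}, that is, a Galois extension with finite group $G$ in which $k$ is algebraically closed. Its specializations $E_{t_0}/k$, $t_0\in k$, provide many extensions of $k$ with group $G$. To solve a \emph{Grunwald problem} with them, that is, to prescribe their completions at finitely many primes, one has to know how the completion of $E_{t_0}$ at a prime $\fp$ depends on $t_0$.

The standard results on this question \cite{Bec91,DG12,KLN19,KN22} leave out a finite set of primes, which includes all those dividing $|G|$. They therefore say nothing about wildly ramified completions. This paper treats all primes, for $t_0$ close to a branch point.

\subsection{Main results}
Fix a branch point $t_1$ of $E/k(T)$ and a prime $\fp$ of $k$, with residue characteristic $p$ and normalized valuation $v$. In this introduction $t_1$ is $k$-rational and $\fp$-integral. Let $D_{t_1}$ and $I$ be the decomposition and inertia groups at $t_1$, let $e=|I|$, and let $\varphi:D_{t_1}\to D_{t_1}/I$ be the projection. The completion of $E$ at $t_1$ is $E_{t_1}((\sqrt[e]{\alpha(T-t_1)}))$ for some $\alpha\in E_{t_1}^\times$. Put $N=E_{t_1}\cdot k_\fp$ and $D_{t_1,\fp}=\Gal(N/k_\fp)\subseteq D_{t_1}/I$.

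\subsubsection{Background}
Suppose that $v(t_0-t_1)>0$ and that $\fp$ avoids a finite set. Beckmann \cite{Bec91} computed the inertia group of $E_{t_0}/k$ at $\fp$. K\"onig, Legrand and Neftin \cite[Theorems 1.1 and 4.1]{KLN19} proved that the decomposition group is conjugate to a subgroup $U$ of $D_{t_1}$ with $\varphi(U)=D_{t_1,\fp}$, and that $U=\varphi^{-1}(D_{t_1,\fp})$ if $v(t_0-t_1)$ is coprime to $e$. K\"onig and Neftin \cite[Theorem 2.2]{KN22} showed that it suffices to exclude the primes dividing $|G|$ and those at which the discriminant of a defining polynomial degenerates.

At an excluded prime, the cover is still of Kummer type over a small disc around $t_1$. The size of such a disc can be estimated by the $p$-adic Riemann existence theorem of Gabber and L\"utkebohmert \cite{Lut93,Ram05}, or by the theorems of Dwork, Robba and van der Poorten \cite{DR79,DP92}. For a defining polynomial of degree $d$, the latter require $v(T-t_1)$ to exceed its value at the other roots of the discriminant by $e\,(\log_pd+\frac1{p-1})\,v(p)$; see \cite[\S\S4--5]{BB11}. These estimates grow with $d$ and $e$. When the Sylow $p$-subgroups of $G$ are cyclic, finer information comes from the tails of the stable reduction \cite{Ray99,Wew03,Obu12}.

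\subsubsection{Decomposition groups at an arbitrary prime}
Let $\kappa$ be the maximum of $0$ and the numbers $v(t_j-t_1)$, for the other finite branch points $t_j$. Thus $\kappa=0$ unless $t_1$ meets another branch point modulo $\fp$. For $r\ge\kappa$, let $\delta(r)$ be the valuation of the geometric different of $E/k(T)$ at the Gauss valuation of the disc $v(T-t_1)\ge r$; see \S\ref{sec:discs}. We define the \emph{threshold}
$$\lambda=\min\{r\ge\kappa:\ \delta(r)=v(e)\}.$$

\begin{theorem}\label{thm:A}
Let $\fp$ be any prime of $k$. There is a series $\tau(S)\in S+S^2k_\fp[[S]]$, which converges and preserves valuations for $v(S)>\lambda$, with the following property. If $t_0\in k\setminus\{t_1\}$ and $v(t_0-t_1)>\lambda$, then the completion of $E_{t_0}$ at $\fp$ is
$$N(\sqrt[e]{u}),\qquad u=\alpha\,\tau(t_0-t_1).$$
The decomposition group at $\fp$ is conjugate to a subgroup $U$ of $D_{t_1}$ such that $\varphi(U)=D_{t_1,\fp}$ and $|U\cap I|$ is the order of $u$ in $N^\times/N^{\times e}$. If $p\nmid e$, one may take $\tau(S)=S$.
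\end{theorem}

\noindent
Theorem \ref{thm:main} gives a formula for $U$, over more general base fields. It also shows that $\lambda$ is the right threshold for each individual extension. If $\lambda>\kappa$, then, over a suitable finite extension of $k$, even the inclusion $U\subseteq D_{t_1}$ fails at points with $v(t_0-t_1)$ arbitrarily close to $\lambda$.

\subsubsection{The size of the threshold}
Most of our work goes into bounding $\lambda$. It is controlled by the $p$-part of the index of $I$ alone.

\begin{theorem}\label{thm:B}
Let $p^n$ be the largest power of $p$ dividing $[G:I]$.
\begin{itemize}
\item[(1)] One always has $\lambda\le\kappa+18\,p^n\,v(p)$.
\item[(2)] If $p\nmid e$, then $\lambda\le\kappa+(p+p^2+\dots+p^n)\,v(p)$.
\item[(3)] If $p\nmid[G:I]$, then $\lambda=\kappa$.
\end{itemize}
\end{theorem}

\noindent
See Theorem \ref{thm:bounds} for a slightly stronger statement. By Theorem \ref{thm:sharp}, equality occurs in (2) for all $p$ and $n$, the bound (1) is optimal up to the factor $18$ for every value of the $p$-part of $e$, and the hypothesis of (3) is necessary for every pair $(G,I)$. We do not know whether (2) remains true when $p$ divides $e$.

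\subsubsection{Solving Grunwald problems}
Theorem \ref{thm:A} has a converse. Every solution over $k_\fp$ of the embedding problem $\varphi^{-1}(D_{t_1,\fp})\to D_{t_1,\fp}$ is the completion of a specialization, and such solutions can be prescribed at any finite set of primes. This is Theorem \ref{thm:fields}, the counterpart of \cite[Theorem 1.2]{KLN19} without exceptional primes.

\subsubsection{About the proof}
As in \cite{Lut93,Ram05,CTT16}, the function $\delta$ is convex, so that $\lambda$ can be bounded by comparing its slope with its total variation. We show that a small slope forces a large elementary abelian section of $G$, which in turn makes the variation small. This proves (2) and (3). When a high power of $p$ divides $e$, the slope of $\delta$ can be arbitrarily small, and we use a second convex function, the highest ramification break $b$. While $b$ is constant, the large cyclic subgroup $I$ keeps $\delta$ very close to $v(e)$. Once $b$ moves, we bound the denominator of its slope with the approximation lemma of Ax \cite{Ax70}.

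\subsection{Applications}
Part (3) of Theorem \ref{thm:B} applies in particular when $I$ contains a Sylow $p$-subgroup of $G$. The series $\tau$ then plays the role which the Tate parameter plays for the $p$-torsion of elliptic curves. In \S\ref{sec:app} we use this to describe the wild ramification in the ${\rm PGL}_2(\Ff_p)$-extensions of $\Qq$ considered in \cite[\S5]{KLN19}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Local data at a branch point}\label{sec:data}
From now on, $k$ is the fraction field of a Dedekind domain of characteristic zero, and $\fp$ is a prime with perfect residue field of characteristic $p\ge0$. Let $K=k_\fp$, let $\Omega$ be the completion of an algebraic closure of $K$, and extend the normalized valuation $v$ of $K$ to $\Omega$. We view the algebraic closure $\widetilde k$ of $k$ inside $\Omega$.

Let $E/k(T)$ be a $k$-regular $G$-extension, $Y\to\Pp^1_k$ the corresponding cover, and $t_1\in\Pp^1(\widetilde k)$ a branch point, with inertia group $I$ of order $e$. Replacing $T$ by $1/T$ if necessary, we assume $v(t_1)\ge0$. Put $S=T-t_1$, and define $\kappa$ as in the introduction. If $t_0\in k$ and $v(t_0-t_1)>\kappa$, then $t_1\in K$, because the $K$-conjugates of $t_1$ are branch points equally close to $t_0$.

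Suppose that $t_1\in K$. Choose a closed point $x_1$ of $Y_K$ above $t_1$ with inertia group $I$. Let $N$ be its residue field, $\Gamma\subseteq G$ its stabilizer, and $\varphi:\Gamma\to\Gamma/I=\Gal(N/K)$ the projection. In the notation of the introduction, $\Gamma=\varphi^{-1}(D_{t_1,\fp})$. The field $N$ contains the $e$-th roots of unity, and the completed local ring at $x_1$ is $N[[W]]$, where $W^e=\alpha S$ and $\alpha\in N^\times$. Hence
\begin{equation}\label{eq:cocycle}
\gamma(W)=c_\gamma W,\qquad c_\gamma\in N^\times,\qquad c_\gamma^e=\gamma(\alpha)/\alpha\qquad(\gamma\in\Gamma).
\end{equation}
The map $\gamma\mapsto c_\gamma$ is a cocycle which restricts to a faithful character of $I$.

\subsection{Finite groups acting on annuli}\label{sec:annuli}
Analytic spaces are meant in the sense of Berkovich. Let $A$ be an open annulus or a punctured open disc over $\Omega$, with coordinate $w$. Its \emph{skeleton} is the interval of points $y$ with Gauss valuations $v_y(\sum a_jw^j)=\min_j(v(a_j)+jv_y(w))$, parametrized by $v_y(w)$. A unit on $A$ has the form $F=cw^d(1+h)$, with $v_y(h)>0$ for all $y$. So $v_y(F)$ is affine in $y$, with slope $d$. Write $\dlog F=dF/F$. The Laurent series $\dlog F/\dlog w=d+w\frac{d}{dw}\log(1+h)$ has constant term $d$, whence
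\begin{equation}\label{eq:basic}
0\le v_y(\dlog F/\dlog w)\le v(d).
\end{equation}

For the rest of \S\ref{sec:prelim}, we assume $p>0$, rescale $v$ so that $v(p)=1$, and put
$$\eps=\frac1{p-1},\qquad \gamma_f=1+\frac1p+\dots+\frac1{p^{f-1}}<1+\eps=p\eps.$$

\subsubsection{Differents and breaks}
Let a finite group $D$ act freely on $A(\Omega)$ by automorphisms of $A$ which fix the skeleton pointwise. For $g\in D\setminus\{1\}$, put $i(g)=v_y(gw/w-1)$. This is a non-negative affine function of $y$. We have $v_y(gF-F)\ge v_y(F)+i(g)$ for every Laurent series $F$. Equality holds if $i(g)>0$ and $F$ has a single dominant term, with exponent prime to $p$. Thus $i(g)$ is the valuation of the operator $g-1$. With $i(1)=\infty$, this gives
$$i(gh)\ge\min(i(g),i(h)),\quad i([g,h])\ge i(g)+i(h),\quad i(g^p)\ge\min(p\,i(g),1+i(g)).$$
The group $Q=\{g:i(g)>0\}$ is the normal Sylow $p$-subgroup of $D$, and $D/Q$ is cyclic. If $Q\ne1$, the elements $g\ne1$ with $i(g)$ maximal form, together with $1$, an elementary abelian subgroup $Z$. It is central in $Q$ and normal in $D$.

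For a subgroup $B$ of $D$, the quotient $A/B$ is an annulus with coordinate $w_B=\prod_{g\in B}gw$. Define
$$\delta_B=v_y(\dlog w_B/\dlog w),\qquad \iota_B=\max_{g\in B\setminus\{1\}}i(g),\qquad b_B=\delta_B+\iota_B,$$
with $\iota_B=0$ if $B=1$. These numbers do not depend on the coordinates.

\begin{lemma}\label{lem:diff}
Let $B'\subseteq B$ be subgroups of $D$.
\begin{itemize}
\item[(1)] One has $\delta_B=\sum_{g\in B\setminus\{1\}}i(g)$ and $\delta_B-\delta_{B'}\le v([B:B'])$. In particular, $\iota_B\le\eps$.
\item[(2)] Let $z_0\in A(\Omega)$ satisfy $v(w(z_0))=v_y(w)$, and let $\rho\ge0$. The cover $A\to A/B$ splits over the disc $v(w_B/w_B(z_0)-1)>\rho$ if and only if $\rho\ge b_B$.
\item[(3)] If $B'$ is normal in $B$ and $B/B'$ is elementary abelian of order $p^f$, then $\delta_B-\delta_{B'}\le\gamma_f$.
\end{itemize}
\end{lemma}

\begin{proof}
By continuity we may assume that $z_0$ exists as in (2). Put $s=w/w(z_0)-1$. On the disc $v(s)>0$, the function $w_B/w_B(z_0)-1$ is an integral power series in $s$ with non-zero reduction. Its zeros are the points $gz_0$, $g\in B\cap Q$, and $s_g=s(gz_0)$ has valuation $i(g)$. By Weierstrass preparation, it is a unit times $\prod_g(s-s_g)$. Its derivative at $0$ gives the formula for $\delta_B$, and its Newton polygon gives (2). The inequality in (1) is \eqref{eq:basic} for $A/B'\to A/B$. Applied to a subgroup of order $p$, it gives $(p-1)\iota_B\le1$.

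For (3), replace $A$ by $A/B'$, so that $B'=1$. There are $(p^f-1)/(p-1)$ subgroups $H$ of index $p$ in $B$, and each $g\ne1$ lies outside exactly $p^{f-1}$ of them. By (1), $p^{f-1}\delta_B=\sum_H(\delta_B-\delta_H)\le(p^f-1)/(p-1)$.
\end{proof}

\subsubsection{Cyclic groups}
For a cyclic group with a large break, $\iota$ is very close to its upper bound $\eps$. The relation \eqref{eq:link} behind this is classical; compare \cite{Hyo87,You92}.

\begin{lemma}\label{lem:cyclic}
Let $C\subseteq Q$ be cyclic, and let $j\ge1$ be an integer with $b_C>j$. Then $\eps-\iota_C\le2\eps p^{-j}$.
\end{lemma}

\begin{proof}
Let $|C|=p^c$, and let $C_l\subseteq C$ have order $p^l$. Denote by $\delta_l,\iota_l,b_l$ the invariants of $C/C_l$ acting on $A/C_l$. We claim that
\begin{equation}\label{eq:link}
\max(b_l,\eps)=\max(b_0-l,\eps)\qquad(0\le l\le c).
\end{equation}
For $l=c$ this holds because $b_0\le c+\eps$. Let $F\ne0$ be an eigenfunction for a faithful character of $C$, put $x=w_C$, and let $\Phi=\dlog F/\dlog x$, a function on $A/C$. By continuity it suffices to prove the claim when $y$ is attached to a point $z_0$ as in Lemma \ref{lem:diff}(2), and $F$ and $\Phi$ have no zeros on the circle through $z_0$. The Taylor series of $F/F(z_0)$ in $h=x/x(z_0)-1$ is $\sum_m\Phi_m(z_0)h^m/m!$, where
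$$\Phi_0=1,\qquad\Phi_{m+1}=x\,\frac{d\Phi_m}{dx}+(\Phi-m)\Phi_m.$$
It converges on the disc $v(h)>\rho$, for $\rho\ge0$, exactly when the Kummer cover $A\to A/C$ splits there, that is, when $\rho\ge b_0$. If $v_y(\Phi)\ge0$, all $\Phi_m(z_0)$ are integral, and so $b_0\le\eps$. If $v_y(\Phi)<0$, then $v(\Phi_m(z_0))=m\,v_y(\Phi)$, and so $b_0=\eps-v_y(\Phi)$. Passing to $C/C_l$ replaces $F$ by $F^{p^l}$ and $\Phi$ by $p^l\Phi$. This proves \eqref{eq:link}.

Let $L=\lceil b_0-\eps\rceil$. As $b_0>j$ and $\eps\le1$, we have $j\le L\le c$. By \eqref{eq:link}, $b_l=b_0-l$ for $l<L$, and $\delta_L\le b_L\le\eps$. Put $\theta_l=\eps-\iota_l$. Since $\delta_l=\delta_{l+1}+(p-1)\iota_l$, we have
$$b_l=\delta_{l+1}+p(\eps-\theta_l),\qquad b_{l+1}=\delta_{l+1}+\eps-\theta_{l+1}.$$
Therefore $\theta_{l+1}=p\theta_l$ for $l+1<L$. If $L>j$, then $p^j\theta_0=\theta_j\le\eps$. If $L=j$, then
$$p^j\theta_0=p\theta_{j-1}=\delta_j+p\eps-(b_0-j+1)<\eps+p\eps-1=2\eps.\qedhere$$
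\end{proof}

\subsubsection{The slope of the highest break}
We need the following form of a lemma of Ax \cite{Ax70}. The proof is his, stopped before the degree reaches $1$.

\begin{lemma}\label{lem:ax}
Let $F$ be algebraic over a complete real-valued field $L_0\supseteq\Omega$, and suppose $v(F'-F)\ge\rho$ for all conjugates $F'$ of $F$. For each integer $t\ge0$, there is an element $F_0$ of degree less than $p^{t+1}$ over $L_0$ with $v(F-F_0)>\rho-p^{1-t}\eps^2$.
\end{lemma}

\begin{proof}
Let $P$ be the minimal polynomial of $F$, and suppose that its degree $d$ is at least $p^{t+1}$. Let $q=d/p$ if $d$ is a power of $p$, and let $q$ be the $p$-part of $d$ otherwise. The polynomial $P^{(q)}(F+X)/q!$ has degree $d-q$ and constant term of valuation at least $(d-q)\rho$. Its leading coefficient $\binom dq$ has valuation $1$ in the first case and $0$ in the second. So $P^{(q)}$ has a root $F_1$ with $v(F_1-F)\ge\rho_1$, where $\rho_1=\rho-1/(d-q)$ or $\rho_1=\rho$ respectively. The element $F_1$ has degree less than $d$ and satisfies the hypothesis with $\rho_1$. Iterating, we lose less than $\sum_{j>t}1/(p^j-p^{j-1})=p^{1-t}\eps^2$ in total.
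\end{proof}

\begin{proposition}\label{prop:denom}
Suppose $Q\ne1$, and parametrize the skeleton by $r=v_y(x)$, where $x$ is a coordinate on $A/D$. If $r$ is irrational, there is a power $M$ of $p$ such that $M<(p\eps)^3/\iota_D$ and the rational number $db_D/dr$ has denominator less than $M$.
\end{proposition}

\begin{proof}
Near $y$ we have $b_D=b^*+b'r$ with $b^*,b'\in\Qq$. The completed residue field $L$ at $y$ consists of the Laurent series in $w$ converging at $y$, and each non-zero series has a single dominant term. For $B\subseteq D$, the fixed field $L^B$ is the corresponding field of series in $w_B$, with value group $\Qq+\Zz r/[D:B]$.

First, write $D=Q\rtimes\langle g_0\rangle$. By averaging, choose $w$ to be an eigenfunction of $g_0$. The element
$$(\dlog x/\dlog w)^{|Z|-1}\prod_{z\in Z\setminus\{1\}}(zw/w-1)$$
is fixed by $g_0$ and has valuation $(|Z|-1)b_D$. Hence $(|Z|-1)|Q|\,b'\in\Zz$, and the prime-to-$p$ part of the denominator of $b'$ divides $|Z|-1$.

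For the $p$-part, choose $Z'$ of index $p$ in $Z$, and put
$$d_0=\delta_Z-\delta_{Z'}=(1-1/p)\,|Z|\,\iota_D\le1.$$
A generator $\sigma$ of $Z/Z'$ acts on $A/Z'$ with $i(\sigma)=\eps d_0$. Put $\theta=\eps-\eps d_0\ge0$ and $w'=w_{Z'}$. Let $V=\sum_{j=0}^{p-1}a_jw'^j$, with $a_j\in L^Z$, be a Kummer generator of $L^{Z'}/L^Z$. Then $v_y(\sigma V/V-1)=\eps$. If the dominant summand of $V$ has $j\ne0$, it follows that $\theta=0$ and $v_y(\dlog V/\dlog w')=0$. Otherwise, divide $V$ by $a_0$. Then $V=1+V_1$, where $v_y(V_1)>0$ and the dominant exponent of $V_1$ is prime to $p$. So $\eps=v_y(V_1)+i(\sigma)$, that is, $v_y(V_1)=\theta$. In both cases
$$v_y(\dlog V/\dlog w')=\theta,\qquad v_y(gV/V-1)\ge\theta\quad(g\in Q).$$

Consider $F=\dlog V/\dlog x$. Its valuation is
$$\theta-\delta_D+\delta_{Z'}=\eps-\frac{|Z|}p\iota_D-\delta_D+\Bigl(\frac{|Z|}p-1\Bigr)\iota_D=\eps-b_D.$$
Let $g\in Q$. As $Z$ is central in $Q$, the unit $h=gV/V$ lies in $L^Z$, and $v_y(\dlog h/\dlog w_Z)\ge\theta$. Since $gF-F=\dlog h/\dlog x$, we get
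$$v_y(gF-F)\ge\theta-\delta_D+\delta_Z=v_y(F)+d_0.$$
Let $t\ge0$ be minimal with $d_0\ge p^{1-t}\eps^2$. By Lemma \ref{lem:ax}, some element of degree less than $p^{t+1}$ over $L^Q$ has the same valuation as $F$. So $d\,[D:Q]\,b'\in\Zz$ for a positive integer $d<p^{t+1}$, and the $p$-part of the denominator of $b'$ is at most $p^t$.

The denominator is therefore less than $M=|Z|p^t$. Finally, $p^td_0<(p\eps)^2$, by the minimality of $t$ if $t>0$, and because $d_0\le1$ if $t=0$. This is the inequality $M\iota_D<(p\eps)^3$.
\end{proof}

\section{Ramification over discs}\label{sec:discs}

In this section we work over $\Omega$, and $t_1$ need not be a branch point. Let $\Dd(r)$ be the open disc $v(S)>r$, and $\eta_r$ its boundary point.

\subsection{The skeleton}
Mark the points of $Y$ above the branch points and above $t_1$, $t_1+1$ and $\infty$. By the stable reduction theorem \cite[\S4]{BPR13}, there is a unique minimal finite set of type $2$ points of $Y^{\rm an}$, the \emph{vertices}, whose complement in the punctured curve is a disjoint union of open discs, open annuli, and one punctured disc for each marked point. The vertices and the skeleta of the annuli and punctured discs form a connected $G$-stable graph $\Sigma$, onto which the punctured curve retracts. The directions at a type $2$ point $y$ correspond to the points of its residue curve $Y_y$. For $y\in\Sigma$ of type $2$, put
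$$\chi_y=2\,{\rm genus}(Y_y)-2+(\text{valency of $y$ in $\Sigma$}).$$
Then $\chi_y>0$ if $y$ is a vertex, and $\chi_y=0$ otherwise.

A continuous piecewise affine function on $\Sigma$ is \emph{harmonic} (resp., \emph{subharmonic}) at a point if the sum of its outgoing slopes is zero (resp., non-negative). The function $v(S)$ factors through the retraction and is harmonic on $\Sigma$ \cite[\S5]{BPR13}. We call its values at the vertices \emph{critical}. The points above $\eta_r$ lie on $\Sigma$ and form one $G$-orbit. If $r$ is not critical, they are all the points of $\Sigma$ with $v(S)=r$. Each of them then lies on an edge, the stabilizer $D$ of that edge acts on the corresponding annulus $A$ as in \S\ref{sec:annuli}, and $S$ is a coordinate on $A/D$.

On an edge with coordinate $w$, set $\delta(y)=v_y(\dlog S/\dlog w)$; this is affine in $y$. At a type $2$ point $y$, let $G_y$ be the stabilizer and $J_y$ the kernel of its action on $Y_y$. The formula for the slopes of $\delta$ below is the local Riemann--Hurwitz formula of \cite{CTT16}.

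\begin{lemma}\label{lem:slopes}
Let $y\in\Sigma$ be of type $2$.
\begin{itemize}
\item[(1)] The function $\delta$ extends continuously to $y$, and its outgoing slopes add up to $\chi_y$.
\item[(2)] If $1\ne g\in J_y$, then $i(g)$ extends continuously to $y$ with a positive value, and $\delta+i(g)$ is harmonic at $y$.
\item[(3)] If $g\in G_y\setminus J_y$ fixes a direction at $y$, then $i(g)$ tends to $0$ as one approaches $y$ from that direction.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z\in\Omega(Y)$ be a $v_y$-unit whose residue is a separating element of the function field of $Y_y$. The valuation ring of $v_y$ is a localization of an \'etale algebra over $\mathcal O_\Omega[z]$. Hence $v_y(\dlog S/\dlog z)$ does not depend on $z$, and a constant multiple of $\dlog S$ reduces to a non-zero differential $\omega$ on $Y_y$. For $1\ne g\in J_y$ and $v_y(F)\ge0$, we have $gF-F\equiv(dF/dz)(gz-z)$ modulo $(gz-z)^2$. So $v_y(gz-z)>0$ does not depend on $z$, and a constant multiple of $g-1$ reduces to a non-zero rational vector field $\partial$ on $Y_y$.

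Given a direction $\xi$, choose $z$ reducing to a uniformizer at $\xi$. Then $z$ is a coordinate on a thin annulus in that direction. This gives continuity, and shows that the slopes of $\delta$ and $i(g)$ along $\xi$ are $\ord_\xi(\omega)+1$ and $\ord_\xi(\partial)-1$. A direction outside $\Sigma$ leads into a disc containing no zero or pole of $\dlog S$ and no fixed $\Omega$-point of $g$, so that $\ord_\xi(\omega)=\ord_\xi(\partial)=0$ there. Parts (1) and (2) follow, since the divisors of $\omega$ and $\partial$ have degrees $\pm(2\,{\rm genus}(Y_y)-2)$. In (3), $g$ acts non-trivially on the completed local ring at $\xi$, so it moves the residue of $z$.
\end{proof}

\subsection{The threshold}
Let $\delta(r)$ be the common value of $\delta$ at the points above $\eta_r$. It is the valuation of the different at these points \cite[\S2.4]{CTT16}. For non-critical $r$, with $D$ as above, \eqref{eq:basic} gives $\delta(r)\le v(|D|)$. If $p>0$, then $\delta(r)=\delta_D$, and we put $b(r)=b_D$.

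\begin{proposition}\label{prop:convex}
\begin{itemize}
\item[(1)] The function $\delta$ equals $v(e)$ for large $r$. For non-critical $r>\kappa$,
\begin{equation}\label{eq:RH}
-|G|\,\delta'(r)=\sum_{v_y(S)>r}\chi_y.
\end{equation}
In particular, $\delta$ is convex and non-increasing on $[\kappa,\infty)$.
\item[(2)] For $r\ge\kappa$, one has $\delta(r)=v(e)$ if and only if each connected component of the preimage of $\Dd(r)$ contains exactly one point above $t_1$.
\item[(3)] If $p>0$, then $b$ extends to a continuous convex function on $[\kappa,\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) At a point above $t_1$, the form $\dlog S$ has a simple pole with residue $e$. So $\delta$ is constant, equal to $v(e)$, on the edge leading to it. There are no other marked points over $\Dd(\kappa)$. Add up the outgoing slopes of $\delta$ at all vertices with $v(S)>r$. The edges joining two such vertices cancel. What remains is the contribution of the $|G|/|D|$ edges crossing level $r$, each of which is $-|D|\,\delta'(r)$.

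(2) If $\delta(r)=v(e)$, then \eqref{eq:RH} shows that no vertex has $v(S)>r$. The part of $\Sigma$ with $v(S)>r$ is then a disjoint union of rays, one for each point above $t_1$, and the preimage of $\Dd(r)$ retracts onto it. Conversely, if each component contains one such point, its stabilizer is conjugate to $I$. Then $\delta(r')\le v(e)$ for all non-critical $r'>r$, and so $\delta(r)=v(e)$.

(3) On each edge, consider the maximum of $\delta$ and the functions $\delta+i(g)$, where $g\ne1$ fixes the edge pointwise. By Lemma \ref{lem:slopes}, this extends to a continuous subharmonic function on $\Sigma$. It equals $b(r)$ on each non-critical level $r$. Its difference with any affine function of $v(S)$ is again subharmonic, and so attains its maximum over $\{r_1\le v(S)\le r_2\}$ on one of the levels $r_1$, $r_2$. This is the convexity of $b$.
\end{proof}

\begin{definition}
The \emph{threshold} $\lambda$ of $E/k(T)$ at $(t_1,\fp)$ is the least $r\ge\kappa$ with $\delta(r)=v(e)$.
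\end{definition}

It is either $\kappa$ or a critical value, and hence rational. If $p=0$, then $\delta=0$ and $\lambda=\kappa$.

\section{Main results}\label{sec:main}

We now state and prove the general forms of the theorems of the introduction, in the notation of \S\ref{sec:data}.

\subsection{Statement of Theorems \ref{thm:main} and \ref{thm:bounds}}

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(1)] Suppose $t_1\in K$. There is a series $\tau\in S+S^2K[[S]]$, equal to $S$ if $v(e)=0$, such that $\tau/S$ is a unit on $\Dd(\lambda)$ and the following holds. Let $t_0\in k\setminus\{t_1\}$ satisfy $v(t_0-t_1)>\lambda$. Let $m$ be the order of $u=\alpha\,\tau(t_0-t_1)$ in $N^\times/N^{\times e}$, and write $u=\nu^{e/m}$ with $\nu\in N$. Then $E_{t_0}\cdot K=N(\sqrt[e]u)$, and the decomposition group of $E_{t_0}/k$ at $\fp$ is conjugate in $G$ to
$$U=\{\gamma\in\Gamma:\ \gamma(\nu)=c_\gamma^m\,\nu\}.$$
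One has $\varphi(U)=\Gal(N/K)$ and $|U\cap I|=m$.
\item[(2)] Suppose $\kappa\le r<\lambda$. There are a finite extension $k'/k(t_1)$, a prime $\fq$ of $k'$ above $\fp$, and $t_0\in k'$ with the following properties. One has $r<v(t_0-t_1)<\lambda$, and the normalized valuation $v_\fq(t_0-t_1)$ is coprime to $e$. The decomposition group of $Ek'/k'(T)$ at $t_1$ is $I$, but the ramification index of $(Ek')_{t_0}/k'$ at $\fq$ does not divide $e$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:bounds}
Suppose $p>0$, and let $p^a$ and $p^n$ be the $p$-parts of $e$ and $[G:I]$. Then
$$\frac{\lambda-\kappa}{v(p)}\le\min\bigl\{\,p^a(p+p^2+\dots+p^n),\ 18\,p^n\,\bigr\},$$
where the sum is $0$ if $n=0$. For odd $p$, one may replace $18$ by $7$.
\end{theorem}

\begin{remark}\label{rem:main}
(1) As $\tau/S$ is a unit with constant term $1$, we have $v(\tau(s)/s-1)\ge v(s)-\lambda$ on $\Dd(\lambda)$. Thus $\tau$ is an automorphism of $\Dd(\lambda)$ preserving valuations.

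\noindent(2) Suppose that $\kappa=0$ and that $\fp$ is not vertically ramified, as is the case for the primes allowed in \cite{KLN19,KN22}. Then $\delta(0)=0$, so $v(e)=0$ and $\lambda=0$. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, $N(\sqrt[e]\alpha)/K$ is unramified. If $v(t_0-t_1)$ is coprime to $e$, it follows that $m=e$ and $U=\Gamma$. This recovers \cite[Theorem 4.1]{KLN19}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Proof of part (1)}
View $\Dd=\Dd(\lambda)$ as a disc over $K$. Let $X$ be the connected component of its preimage in $Y_K^{\rm an}$ which contains $x_1$. The geometric components of $X$ are conjugate over $K$, and each contains one point above $t_1$, by Proposition \ref{prop:convex}(2). So $x_1$ is the only point of $X$ above $t_1$, the stabilizer of $X$ is $\Gamma$, and that of each geometric component is $I$. Hence $X/I\to\Dd$ is a geometrically trivial \'etale cover with fibre ${\rm Spec}\,N$, that is, $X/I=\Dd\times_KN$. In particular, $N\subseteq\mathcal O(X)$.

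The functions $F$ on $X$ with $\gamma F=c_\gamma F$ for all $\gamma\in\Gamma$ form a torsion-free coherent sheaf $\mathcal L$ on $\Dd$. Away from $S=0$, the map $X\to\Dd$ is a $\Gamma$-torsor. So, by descent, $\mathcal L$ has rank one, and its local generators there are units on $X$. By \eqref{eq:cocycle}, its completed stalk at $S=0$ is $K[[S]]\,W$. Since $K$ is discretely valued, every line bundle on the open disc $\Dd$ is trivial \cite{Laz62}. Let $\Theta$ generate $\mathcal L$, scaled so that $\Theta\in W(1+SK[[S]])$.

By \eqref{eq:cocycle}, the function $\tau=\Theta^e/\alpha$ is $\Gamma$-invariant. It is thus a function on $\Dd$, which lies in $S+S^2K[[S]]$ and vanishes only at $S=0$. If $v(e)=0$, the binomial series gives an $e$-th root of $\tau/S$ on $\Dd$. Dividing $\Theta$ by it, we get $\tau=S$.

The fibre of $X$ at $t_0$ is given by a Galois $K$-algebra with group $\Gamma$. Its ring of $I$-invariants is $N$, and $I$ acts on the unit $\Theta$ by a faithful character. So this algebra is
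\begin{equation}\label{eq:fibre}
N[\Theta]/(\Theta^e-u),\qquad\text{with}\quad\gamma(\Theta)=c_\gamma\Theta.
\end{equation}
Each of its field factors is a completion of $E_{t_0}$ at $\fp$, and the stabilizer of the factor is a decomposition group. By Kummer theory, $\nu$ exists and $\Theta^m-\nu$ is an irreducible factor of $\Theta^e-u$ over $N$. An element $\gamma\in\Gamma$ sends it to $c_\gamma^m\Theta^m-\gamma(\nu)$, so the stabilizer of the corresponding field is $U$. That field has degree $m$ over $N$, which gives the last two assertions.

\subsubsection{Proof of part (2)}
Let $y$ lie above $\eta_\lambda$, and choose a direction at $y$ in which $v(S)$ decreases. Let $d$ be the order of its stabilizer. Since $\delta>v(e)$ to the left of $\lambda$, we have $v(d)>v(e)$. Choose $w\in\widetilde k(Y)$ reducing to a uniformizer at this direction. It is a coordinate on a thin annulus $0<v(w)<\rho$, on which $v(S)=\lambda-d\,v(w)$. This annulus maps onto the annulus $\lambda-d\rho<v(S)<\lambda$.

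Choose a finite extension $k'\subset\Omega$ of $k$ over which $w$ and all points above $t_1$ are defined. Let $\fq$ be its prime given by $v$, and $\pi\in k'$ a uniformizer. Enlarging $k'$, we may assume that $v(\pi)<\min(d\rho,\lambda-r)$ and that $l=\lambda/v(\pi)$ is an integer divisible by $e$. Put $t_0=t_1+\pi^{l-1}$. At a point of the annulus above $t_0$, the value of $w$ has valuation $v(\pi)/d$. So $d$ divides the ramification index of $(Ek')_{t_0}/k'$ at $\fq$, while $d\nmid e$.\qed

\subsection{Proof of Theorem \ref{thm:bounds}}
Rescale $v$ so that $v(p)=1$, and assume $\lambda>\kappa$. There are four steps.

\subsubsection{Step I}
We find an integer $f$ with $1\le f\le n$ and $p$-subgroups
\begin{equation}\label{eq:chain}
J\subseteq P_2\trianglelefteq P_1\subseteq P
\end{equation}
of $G$, where $J$ is cyclic of order $p^a$, $P_1/P_2$ is elementary abelian of order $p^f$, and $P$ is a Sylow $p$-subgroup, such that
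\begin{equation}\label{eq:growth}
\delta(r)-a\ge p^{-a-f}(\lambda-r)\qquad(\kappa\le r\le\lambda).
\end{equation}

Let $y$ lie above $\eta_\lambda$, and put $J=J_y$. Let $\xi$ be a direction at $y$ in which $v(S)$ decreases, with stabilizer $D$. By Lemma \ref{lem:slopes}(2), $J$ is a $p$-subgroup of $D$. It also fixes a direction in which $v(S)$ increases, and hence a component of the preimage of $\Dd(\lambda)$. So $J$ lies in a conjugate of $I$. Approaching $y$ along $\xi$, Lemmas \ref{lem:diff}(1) and \ref{lem:slopes}(3) give
$$a=\delta(\lambda)=\lim\delta_D=\lim\delta_J\le v(|J|).$$
Thus $J$ is cyclic of order $p^a$.

The group $H=G_y/J$ acts faithfully on $Y_y$, and the stabilizer of $\xi$ is $H_0=D/J$. As $v(|D|)\ge\delta(r)>a$ for $r$ slightly less than $\lambda$, the order of $H_0$ is divisible by $p$. Let $H_0\supseteq H_1\supseteq\cdots$ be the lower ramification groups at $\xi$, let $m_0=[H_0:H_1]$, and let $h\ge1$ be maximal with $H_h=H_1$. Then $H_h/H_{h+1}$ is elementary abelian, of order $p^f>1$ say. Let $P_1$ and $P_2$ be the preimages of $H_h$ and $H_{h+1}$ in $D$. This gives \eqref{eq:chain}, and $f\le n$.

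By \cite[Chapter IV, Proposition 9]{Ser79}, $H_h/H_{h+1}$ embeds in the additive group of the residue field, and a generator of $H_0/H_1$ acts on it by the $h$-th power of a primitive $m_0$-th root of unity. The orbits of non-zero elements have length $m_0/\gcd(m_0,h)$, so $m_0/h\le p^f-1$.

The directions at $y$ in which $v(S)$ is not constant lie in $\Sigma$ and form at least two $H$-orbits. The Riemann--Hurwitz formula for $Y_y\to Y_y/H$ therefore gives
$$\chi_y\ge[H:H_0]\sum_{j\ge1}(|H_j|-1)\ge|H|\,\frac h{m_0}\Bigl(1-\frac1{|H_1|}\Bigr)\ge|H|\,\frac{1-p^{-f}}{p^f-1}=\frac{|H|}{p^f}.$$
The point $y$ has $|G|/(p^a|H|)$ conjugates. By \eqref{eq:RH}, $-\delta'(r)\ge p^{-a-f}$ for all non-critical $r\in(\kappa,\lambda)$. This proves \eqref{eq:growth}.

\subsubsection{Step II}
We prove the first bound. Let $r>\kappa$ be non-critical. Choose a point above $\eta_r$ whose stabilizer $D$ has its Sylow $p$-subgroup $Q$ inside $P$, and put $C=Q\cap J$. Intersect \eqref{eq:chain} with $Q$. Since $[P:P_1][P_2:J]=p^{n-f}$, Lemma \ref{lem:diff} gives
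\begin{equation}\label{eq:defect}
\delta(r)-\delta_C\le n-f+\gamma_f.
\end{equation}
As $\delta_C\le a$, this and \eqref{eq:growth} yield
$$\lambda-\kappa\le p^{a+f}(n-f+\gamma_f)=p^a\bigl(p+\dots+p^f+(n-f)p^f\bigr)\le p^a(p+\dots+p^n).$$
If $a=0$, this is less than $2p^n$ and the proof is complete. So assume $a\ge1$.

On an edge leading to a point above $t_1$, the function $i(g)$ is constant, equal to $v(\zeta-1)$, where $\zeta$ is the eigenvalue of $g$ on the tangent space. Hence $b(r)=a+\eps$ for large $r$. Put
$$\beta(r)=b(r)-a-\eps.$$
By Proposition \ref{prop:convex}(3), $\beta$ is convex, non-increasing and non-negative. Moreover, $\beta\le\delta-a\le n$, since $\iota_D\le\eps$. Let $\mu\in[\kappa,\lambda]$ be minimal with $\beta(\mu)=0$. We bound $\lambda-\mu$ and $\mu-\kappa$ separately.

\subsubsection{Step III}
We show that
\begin{equation}\label{eq:phase1}
\lambda-\mu\le2\eps p^{n+1}.
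\end{equation}
Let $r\in(\mu,\lambda)$ be non-critical, with $D$, $Q$ and $C$ as in Step II. As $\beta(r)=0$, the number $\theta=\delta(r)-a$ equals $\eps-\iota_D$. Put $j=a-(n-f)-1$. By \eqref{eq:growth}, it suffices to prove $\theta\le2\eps p^{-j}$. This is clear if $j\le0$, so let $j\ge1$.

Let $Z\subseteq Q$ be as in \S\ref{sec:annuli}. Suppose that $C\cap Z=1$, and let $1\ne z\in Z$. Then $i(gz^l)=i(g)$ for all $1\ne g\in C$ and all $l$. By Lemma \ref{lem:diff}(1),
$$p\,\delta_C+(p-1)\iota_D=\delta_{C\times\langle z\rangle}\le\delta_C+1,$$
that is, $\delta_C\le\theta$. Now \eqref{eq:defect} gives $a\le n-f+\gamma_f<n-f+2$, contrary to $j\ge1$.

So $C\cap Z\ne1$, and $\iota_C=\iota_D$. By \eqref{eq:defect},
$$b_C\ge b(r)-(n-f+\gamma_f)=a+\eps-(n-f)-\gamma_f>j.$$
Lemma \ref{lem:cyclic} gives $\theta=\eps-\iota_C\le2\eps p^{-j}$, as required.

\subsubsection{Step IV}
We bound $\mu-\kappa$. Let $r\in(\kappa,\mu)$ be irrational. Then $\beta'(r)\ne0$, by convexity. By Proposition \ref{prop:denom}, $-\beta'(r)\ge1/M$ for a power $M$ of $p$ with $M<(p\eps)^3/\iota_D$.

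For $0\le l\le n$, choose a subgroup of $Q$ of order $\min(p^l,|Q|)$. Lemma \ref{lem:diff}(1) gives $\delta(r)\le a+n-l+(p^l-1)\iota_D$, that is,
\begin{equation}\label{eq:iota}
p^l\iota_D\ge\beta(r)+\eps+l-n.
\end{equation}
With $l=n$, we get $M<p^{n+3}\eps^2$. As $M$ is a power of $p$, this implies $M\le M_0$, where $M_0=2^{n+2}$ if $p=2$ and $M_0=p^{n+1}$ if $p$ is odd.

Put $\beta_0=p^2\eps^3-\eps$. If $\beta(r)\ge\beta_0+j$ for an integer $j$ with $0\le j\le n$, then \eqref{eq:iota} with $l=n-j$ gives $M<p^{n-j+1}$, and so $M\le p^{n-j}$. The function $\beta$ is strictly decreasing on $[\kappa,\mu]$, with values in $[0,n]$. Therefore
$$\mu-\kappa\le\beta_0M_0+\sum_{j=0}^np^{n-j}\le\beta_0M_0+\eps p^{n+1}.$$
Together with \eqref{eq:phase1}, this gives $\lambda-\kappa\le\beta_0M_0+3\eps p^{n+1}$. For $p=2$ we have $\beta_0=3$, and the right side is $18\cdot2^n$. For odd $p$ it is
$$\Bigl(\frac{p(2p-1)}{(p-1)^3}+\frac{3p}{p-1}\Bigr)p^n\le\Bigl(\frac{15}8+\frac92\Bigr)p^n<7p^n.$$
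This completes the proof of Theorem \ref{thm:bounds}.\qed

\subsection{On the optimality of the bounds}

\begin{theorem}\label{thm:sharp}
Let $p$ be a prime number. The following occur over suitable number fields, at a prime above $p$, with $t_1=0$ and $\kappa=0$.
\begin{itemize}
\item[(1)] For all $n\ge1$ and $a\ge0$, a regular Galois extension such that $[G:I]=p^n$, the $p$-part of $e$ is $p^a$, and $\lambda\ge(p+\dots+p^n)v(p)$.
\item[(2)] For every finite group $G$ and every cyclic subgroup $I\ne1$ with $p\mid[G:I]$, a regular $G$-extension with inertia group $I$ at $0$ and $\lambda>0$.
\end{itemize}
\end{theorem}

\begin{proof}
The condition on components in Proposition \ref{prop:convex}(2) passes to quotient covers. So, when $\kappa=0$, the threshold of an extension is at least that of any Galois subextension.

(1) Let $q=p^n$ and $s^{q-1}=T$, and let $k$ contain enough roots of unity. Reduction modulo $\fp$ defines a surjection from the semisimple ring $\Ff_p[\mu_{q-1}]$ onto $\Ff_q$, which is bijective on a minimal ideal $\mathfrak a$. For $\mathbf m=\sum m_\zeta[\zeta]\in\mathfrak a$, with $0\le m_\zeta<p$, put $u_{\mathbf m}=\prod_\zeta(1+\zeta s)^{m_\zeta}$. Modulo $p$-th powers, these form a group of order $q$ which is stable under $s\mapsto\zeta s$. So $E=k(s)(u_{\mathbf m}^{1/p}:\mathbf m\in\mathfrak a)$ is a regular Galois extension of $k(T)$ of degree $q(q-1)$. It is unramified outside $\{0,(-1)^{q-1},\infty\}$, with ramification index $q-1$ at $0$.

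Over $\Dd(\lambda)$, each component has degree $q-1$, and hence maps isomorphically to the disc $v(s)>\lambda/(q-1)$. For $\mathbf m\ne0$, the linear coefficient $\sum m_\zeta\zeta$ of $u_{\mathbf m}$ is a unit. So $x=u_{\mathbf m}-1$ is a coordinate on that disc with $v(x)=v(s)$, and $(1+x)^{1/p}$ converges on it. This forces $\lambda/(q-1)\ge p\,v(p)/(p-1)$, which is the required inequality. Finally, adjoin $T^{1/p^a}$, which does not change $[G:I]$. If $q=2$ and $a=0$, adjoin $T^{1/3}$ instead, so that $0$ is a branch point.

(2) The Sylow $p$-subgroup $J$ of $I$ is not a Sylow subgroup of $G$, so some $p$-element $g\notin J$ normalizes it. Put $H=\langle I,g\rangle$. By Riemann's existence theorem, there is a connected $H$-cover $X\to\Pp^1$ over $\widetilde\Qq$, unramified outside $\{0,1,\infty\}$, with inertia groups $I$ at $0$ and $\langle g\rangle$ at $1$. Consider the Galois cover $X/J$. Its ramification index at $1$ is divisible by $p$. By Proposition \ref{prop:convex}(1) applied at $1$, its different at the Gauss point $\eta_0$ has positive valuation. Its ramification index at $0$ is prime to $p$. So its threshold at $0$ is positive, and so is that of $X$.

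We pass from $H$ to $G$ by rigid patching \cite[\S4]{Har03}. Choose a closed disc $\mathbb B$, disjoint from the residue disc of $0$, over which $X$ splits, and an open disc $\mathbb B^\circ\subset\mathbb B$ of the same radius. Choose a connected $G$-cover $X'$ over $\widetilde\Qq$ which is unramified at $\infty$. It splits near $\infty$, so after an affine change of variable it splits outside $\mathbb B^\circ$. Glue ${\rm Ind}_H^GX$ over $\Pp^1\setminus\mathbb B^\circ$ to $X'$ over $\mathbb B$, along the trivial $G$-torsor. By rigid GAGA, the result is an algebraic $G$-cover. It is connected, because $X'$ is connected over $\mathbb B$. Its branch points are algebraic, so it descends to a number field. Over $\Dd(0)$ it is a union of copies of $X$, and hence $\kappa=0<\lambda$.
\end{proof}

\subsection{On specifying completions}

\begin{theorem}\label{thm:fields}
Let $\mathcal S$ be any finite set of primes of $k$ with perfect residue fields. For each $\fp\in\mathcal S$, choose a $k_\fp$-rational branch point, with local data $(N,\Gamma,\varphi)$. Let $L^{(\fp)}/k_\fp$ be a Galois extension containing $N$, with an embedding $\psi:\Gal(L^{(\fp)}/k_\fp)\to\Gamma$ such that $\varphi\circ\psi$ is the restriction to $N$. Then there are infinitely many $t_0\in k$ such that $E_{t_0}\cdot k_\fp=L^{(\fp)}$ for all $\fp\in\mathcal S$. If $k$ is a number field, one may also require $\Gal(E_{t_0}/k)=G$.
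\end{theorem}

\begin{proof}
Fix $\fp$. The Galois algebra with group $\Gamma$ induced from $L^{(\fp)}$ along $\psi$ has $N$ as its ring of $I$-invariants. By Hilbert's Theorem 90, it contains a unit $\Theta$ with $\gamma(\Theta)=c_\gamma\Theta$ for all $\gamma$. Then $\Theta^e=\alpha s$ with $s\in K^\times$, and after scaling $\Theta$ we have $v(s)>\lambda$. By Remark \ref{rem:main}(1), $s=\tau(t_\fp-t_1)$ for some $t_\fp\in K$. For all $t_0\in k$ close enough to $t_\fp$, the quotient $\tau(t_0-t_1)/s$ is an $e$-th power in $K$, so the algebra \eqref{eq:fibre} is the given one. The theorem follows from weak approximation, and from its compatibility with Hilbert's irreducibility theorem \cite[Lemma 2.2]{KLN19}.
\end{proof}

\section{Application to wildly ramified specializations}\label{sec:app}

\begin{corollary}\label{cor:tate}
Let $E/\Qq(T)$ be a $\Qq$-regular $G$-extension. Suppose that the inertia group $I$ at $0$ has prime order $p$ and is its own centralizer in $G$, and that no other branch point meets $0$ modulo $p$. Then there are $\alpha\in\Qq^\times$ and $\tau\in T+T^2\Zz_p[[T]]$ such that
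$$E_{t_0}\cdot\Qq_p=\Qq_p\bigl(\mu_p,\sqrt[p]{\alpha\,\tau(t_0)}\bigr)$$
for every $t_0\in\Qq^\times$ with $v_p(t_0)>0$. If moreover $p\nmid v_p(\alpha t_0)$, the inertia and decomposition groups at $p$ are both conjugate to the normalizer of $I$, which has order $p(p-1)$.
\end{corollary}

\begin{proof}
A $p$-group properly containing $I$ would contain a subgroup of order $p^2$ containing $I$, and such a subgroup is abelian. So $p\nmid[G:I]$, and $\lambda=0$ by Theorem \ref{thm:bounds}.

The group $N_G(I)/I$ embeds in ${\rm Aut}(I)$, and the residue field of $E$ at $0$ contains $\mu_p$. Hence this field is $\Qq(\mu_p)$, and the decomposition group at $0$ is $N_G(I)\cong I\rtimes{\rm Aut}(I)$. In the completion of $E$ at $0$, the fixed field of a complement is totally ramified of degree $p$ over $\Qq((T))$. So we may take $\alpha\in\Qq^\times$. The first assertion now follows from Theorem \ref{thm:main}(1); the coefficients of $\tau$ are integral because $\tau/T$ is a unit on the open unit disc. If $p\nmid v_p(\alpha t_0)$, the displayed field is totally ramified of degree $p(p-1)$.
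\end{proof}

For instance, let $p\ge5$ be congruent to $3$ or $5$ modulo $8$. The admissibility results of \cite[\S5]{KLN19} use a $\Qq$-regular ${\rm PGL}_2(\Ff_p)$-extension with three rational branch points, of ramification indices $p$, $2$ and $4$. Once these are moved to $0$, $1$ and $\infty$, Corollary \ref{cor:tate} applies. It describes the completion at $p$ of the specialization at every non-zero $t_0\equiv0\pmod p$.

\end{document}
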